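\documentclass[11pt]{amsart}

\usepackage{amssymb, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb B}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\title[Uniform squeezing of $\CC$-convex domains]{Uniform squeezing of
$\CC$-convex domains with the optimal polydisc exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Liu, Sun and Yau \cite{LSY} and Yeung \cite{Y} singled out the complex
manifolds that can be placed, around each of their points, between two
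concentric balls with a fixed ratio of radii. Such manifolds are called
{\it holomorphic homogeneous regular} (HHR) or {\it uniformly squeezing}
(USq). This article studies how the ratio depends on the dimension.
\medskip

Let $\BB^n(0;r)$ be the Euclidean ball of radius $r$ about the origin of
$\CC^n$, let $\BB^n=\BB^n(0;1)$, and let $\DD^n$ be the unit polydisc. For a
domain $\Omega\subset\CC^n$ and $p\in\Omega$, the {\it squeezing function}
\cite{DGZ} and the {\it polydisc squeezing function} \cite{GP} are
\begin{align*}
\sigma_\Omega(p)&=\sup\{r\colon r\BB^n\subset f(\Omega)\subset\BB^n
\text{ for some } f\},\\
\tau_\Omega(p)&=\sup\{r\colon r\DD^n\subset f(\Omega)\subset\DD^n
\text{ for some } f\},
\end{align*}
where $f$ runs over the injective holomorphic maps with $f(p)=0$. Thus
$\Omega$ is HHR/USq when either function has a positive infimum.

\begin{definition}
A domain in $\CC^n$ is {\it $\CC$-convex} if each of its nonempty
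intersections with a complex line is connected and simply connected. It is
{\it nondegenerate} if it contains no complex line.
\end{definition}

Kim and Zhang \cite{KZ} proved that bounded convex domains, and more
generally nondegenerate ones, are HHR/USq; see also Frankel \cite{Fra}. They
embed the domain in $\DD^n$ so that the image contains a ball, whose radius
they do not estimate. Nikolov and Andreev \cite{NA} extended the theorem to
nondegenerate $\CC$-convex domains, with a bound depending only on $n$.
Bharali and Nikolov \cite{BN} found explicit lower bounds for both classes,
of order $2^{-n}n^{-1/2}$ for $\sigma_\Omega$ and $2^{-n}$ for $\tau_\Omega$.

Our main result replaces these exponentials by a power of $n$.

\begin{theorem}\label{main}
Let $\Omega\subset\CC^n$ be a nondegenerate $\CC$-convex domain and let
$p\in\Omega$. There is an injective holomorphic map $f$ on $\Omega$ with
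$f(p)=0$ and
\begin{equation}\label{sandwich}
\BB^n\Big(0;\frac{n^{-1/6}}{1152}\Big)\subset f(\Omega)\subset\DD^n .
\end{equation}
Moreover,
\begin{equation}\label{both}
\sigma_\Omega(p)\ge\frac{n^{-2/3}}{288}
\qquad\text{and}\qquad
\tau_\Omega(p)\ge\frac{n^{-2/3}}{288}.
\end{equation}
\end{theorem}

This bears on the following problem from \cite{BN}.

\begin{question}\label{q}
What are the infima of $\sigma_\Omega(p)$ and of $\tau_\Omega(p)$ over all
nondegenerate convex, or $\CC$-convex, domains $\Omega\subset\CC^n$ and all
$p\in\Omega$?
\end{question}

For the polydisc, Theorem \ref{main} has the correct exponent.

\begin{theorem}\label{sharp}
There is an absolute constant $C$ such that, for every $n\ge2$, some bounded
balanced convex domain $\Omega\subset\CC^n$ satisfies
$$
\tau_\Omega(0)\le C\,n^{-2/3}(\log n)^{1/3}.
$$
\end{theorem}

Hence the infimum of $\tau_\Omega(p)$ is $n^{-2/3+o(1)}$ for both classes.
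Since $\BB^n(0;r)$ contains $rn^{-1/2}\DD^n$, the exponent $1/6$ in
\eqref{sandwich} is optimal as well. We do not determine the exponent for
$\sigma_\Omega$.
\medskip

The closest results in convex geometry concern the Banach--Mazur distance
from a real normed space to $\ell_\infty^n$. Friedland, Naor and Youssef
\cite{FNY} recently showed that it is $O(n^{2/3})$. Even a complex version of
their theorem would not give Theorem \ref{main}. It would supply coordinates
that are absolutely convex combinations of supporting functionals, and such a
combination can map $\Omega$ onto $\CC$, as $z_1-z_2$ does on
$\{\re z_1<1,\ \re z_2<1\}$. We have to stay within the set of hyperplanes
that miss $\Omega$, which in general is neither convex nor symmetric. The key
observation is that, within this set, one hyperplane can be added to another
with a coefficient of any prescribed modulus, and that control of the
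modulus alone suffices to increase a determinant.

Lower bounds for the real Banach--Mazur distance come from Gluskin's random
polytopes \cite{G}; see Szarek \cite{S}, Tikhomirov \cite{T}, Friedland
\cite{F1}, and \cite[Theorem 7.1]{F2} for the most recent one. Theorem
\ref{sharp} is a complex counterpart of those results. We prove it in full
because the real statements do not formally imply it.

Theorem \ref{main} is proved in Section 2 and Theorem \ref{sharp} in
Section 3. Throughout, $u\cdot z=\sum u_jz_j$, and $\|\cdot\|$ and
$\|\cdot\|_1$ are the Euclidean and $\ell_1$ norms. Inequalities between
Hermitian matrices are meant in the sense of forms.

\section{$\CC$-convex domains are HHR/USq with a polynomial constant}

This section establishes a weighted form of Theorem \ref{main}. The weights
are removed in the last step of the proof.

\begin{theorem}\label{weighted}
Let $\Omega\subset\CC^n$ be a nondegenerate $\CC$-convex domain and let
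$p\in\Omega$. There are $a_1,\dots,a_n>0$ with $\sum a_i^2\le4n$ and an
injective holomorphic map $\Phi$ on $\Omega$ with $\Phi(p)=0$ and
$$
\BB^n\Big(0;\frac{n^{-1/6}}{144}\Big)\subset\Phi(\Omega)\subset
a_1\DD\times\cdots\times a_n\DD .
$$
\end{theorem}

\noindent{\bf Proof of Theorems \ref{weighted} and \ref{main}.}
There are six steps.
\medskip

{\bf Step 1. \it The dual complement}. Assume $p=0$ and put
$$
K=\{u\in\CC^n\colon u\cdot z\ne1\text{ for all }z\in\Omega\}.
$$
This set is compact, since $\Omega$ is open and contains $0$. We use three
standard properties of $\CC$-convex domains; see
\cite[Theorems 2.3.6 and 2.3.9]{APS} and \cite[Section 4.6]{H}.
\begin{itemize}
\item[(a)] $\Omega$ is linearly convex: if $z\notin\Omega$, then $u\cdot z=1$
for some $u\in K$.
\item[(b)] $K$ is $\CC$-convex. In particular, its intersection with any
complex line is connected.
\item[(c)] The image of $\Omega$ under a nonzero linear functional is a
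simply connected plane domain.
\end{itemize}
The set $K$ spans $\CC^n$. Otherwise some $z\ne0$ would satisfy $u\cdot z=0$
for all $u\in K$, and (a) would give $\CC z\subset\Omega$.
\medskip

{\bf Step 2. \it Adding a hyperplane}. We claim that for $u,h\in K$,
$s\in\CC\setminus\{0\}$ and $r\ge0$ there is $\lambda\in\CC$ with
\begin{equation}\label{add}
|\lambda|=r,\qquad s+\lambda\ne0,\qquad
\frac{su+\lambda h}{s+\lambda}\in K .
\end{equation}
Indeed, the set $\{\zeta\in\CC\colon(1-\zeta)u+\zeta h\in K\}$ is connected
by (b), and it contains $0$ and $1$. The function $|s\zeta|-r|1-\zeta|$ is
nonpositive at $0$ and positive at $1$, so it vanishes at some point
$\zeta\ne1$ of this set. Take $\lambda=s\zeta/(1-\zeta)$. Then
$s+\lambda=s/(1-\zeta)$, and the quotient in \eqref{add} equals
$(1-\zeta)u+\zeta h$.
\medskip

{\bf Step 3. \it Increasing the determinant}. Call a pair $(G,s)$
{\it admissible} if $G$ is an invertible $n\times n$ matrix, $s\in\CC^n$, and
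the $i$-th column of $G$ is $s_iu_i$ with $u_i\in K$, for every $i$. Fix
$$
t=\tfrac23\,n^{-1/6}.
$$
Suppose that $(G,s)$ is admissible and that, for some $h\in K$, the vector
$y=G^{-1}h$ has $\|y\|>16/t$. For each $i$ apply \eqref{add} to $u_i,h,s_i$
and $r=t|y_i|/\|y\|$, and call the resulting number $\lambda_i$. Then
$\sum|\lambda_iy_i|=t\|y\|>16$. By separating the positive and negative
values of the real and imaginary parts, we find a set $J$ of indices with
$$
\Big|\sum_{i\in J}\lambda_iy_i\Big|>4 .
$$
Let $v_i=\lambda_i$ for $i\in J$ and $v_i=0$ otherwise. Then $\|v\|\le t$ and
\begin{equation}\label{triple}
|\det(G+hv^T)|=|1+v\cdot y|\,|\det G|>3\,|\det G| .
\end{equation}
By \eqref{add}, the pair $(G+hv^T,s+v)$ is again admissible. We call the
passage to this pair a {\it move}.
\medskip

{\bf Step 4. \it Counting the moves}. Let $M>0$ be the largest modulus of the
determinant of a matrix with columns in $K$, and let $G_0$ attain it, as in
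Auerbach's lemma. Start from $(G_0,(1,\dots,1))$. After $m$ moves the matrix
is
$$
G=G_0+HV=\begin{pmatrix}G_0&tH\end{pmatrix}
\begin{pmatrix}I\\ t^{-1}V\end{pmatrix},
$$
where $H$ has $m$ columns, all in $K$, and $V$ has $m$ rows, all of length at
most $t$. The Cauchy--Binet formula and the Cauchy--Schwarz inequality give
$$
|\det G|^2\le\det(G_0G_0^*+t^2HH^*)\,\det(I+t^{-2}V^*V).
$$
The second factor is at most $\exp(t^{-2}\tr V^*V)\le e^m$. By Cauchy--Binet
and the choice of $M$, the first is at most
$$
M^2\sum_{r\ge0}\binom nr\binom mr t^{2r}
\le M^2\sum_{r\ge0}\frac{(t\sqrt{nm})^{2r}}{(r!)^2}
\le M^2e^{2t\sqrt{nm}} .
$$
Comparison with \eqref{triple} yields $m\log3\le t\sqrt{nm}+m/2$. Since
$(\log3-\frac12)^2>\frac13$, we get $m\le3nt^2$.

The process therefore stops, at an admissible pair $(G,s)$ with
$$
\|s\|\le\sqrt n+3nt^3\le2\sqrt n
\qquad\text{and}\qquad
\|G^{-1}h\|\le 16/t=24n^{1/6}\quad(h\in K).
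$$
Put $a_i=|s_i|>0$ and $L=24n^{1/6}$. Then $\sum a_i^2\le 4n$, the vectors
$u_1,\dots,u_n\in K$ form a basis, and every $h\in K$ equals $\sum y_is_iu_i$
with $\|y\|\le L$. Consequently
\begin{equation}\label{frame}
|h\cdot z|\le L\Big(\sum_{i=1}^n a_i^2\,|u_i\cdot z|^2\Big)^{1/2}
\qquad(h\in K,\ z\in\CC^n).
\end{equation}
Taking $h=u_i$, and $z$ with $u_j\cdot z=\delta_{ij}$, we also see that
$a_i\ge1/L$.
\medskip

{\bf Step 5. \it Bounded realization}. Here we follow \cite{NA,BN}. By (c),
the domain $\{u_i\cdot z\colon z\in\Omega\}$ is simply connected. It contains
$0$ and omits $1$. Let $\psi_i$ map $\DD$ conformally onto it, with
$\psi_i(0)=0$. Koebe's one-quarter and growth theorems give
$|\psi_i(\zeta)|\le4|\zeta|/(1-|\zeta|)^2$, which is at most $6|\zeta|$ when
$|\zeta|\le1/6$. The map
$$
\Phi(z)=\big(a_1\psi_1^{-1}(u_1\cdot z),\dots,a_n\psi_n^{-1}(u_n\cdot z)\big)
$$
is holomorphic and injective on $\Omega$, fixes $0$, and takes values in
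$\prod a_i\DD$.

Let $\|w\|<1/(6L)$. Then $|w_i|/a_i<1/6$, and we may define $z\in\CC^n$ by
$u_i\cdot z=\psi_i(w_i/a_i)$ for all $i$. By \eqref{frame},
$|h\cdot z|\le6L\|w\|<1$ for all $h\in K$. Hence $z\in\Omega$ by (a), and
$\Phi(z)=w$. This proves Theorem \ref{weighted}.

Since $\prod a_i\DD\subset\BB^n(0;2\sqrt n)$, the maps $\Phi/(2\sqrt n)$ and
$(\Phi_1/a_1,\dots,\Phi_n/a_n)$ give the two bounds in \eqref{both}.
\medskip

{\bf Step 6. \it Removing the weights}. To obtain \eqref{sandwich} it is
enough to find an orthogonal matrix $Z$ with
\begin{equation}\label{haar}
\sum_i|Z_{ki}|\,a_i\le8\qquad\text{for every }k,
\end{equation}
and to take $f=Z\Phi/8$.

Call $i$ {\it large} if $a_i>2$. For such $i$ let $r_i\ge1$ be the power of
two with $a_i^2/8<r_i\le a_i^2/4$. Since $\sum r_i\le n$, we can form disjoint
groups of indices, one for each large $i$, consisting of $i$ and of $r_i-1$
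indices that are not large. On each group let $Z$ be the matrix whose columns
are the orthonormal Haar basis of $\RR^{r_i}$, with the constant vector in
column $i$. On the remaining indices let $Z$ be the identity. A row of a Haar
block has the entry $r_i^{-1/2}$ in column $i$, and its other nonzero entries
have moduli $2^{-j/2}$, one for each $1\le j\le\log_2r_i$. So the sum in
\eqref{haar} is at most $\sqrt8+2\sum_{j\ge1}2^{-j/2}<8$. \hfill$\Box$

\section{The polydisc exponent is optimal}

Let $N=3n$, and let $\Gamma$ be an $n\times N$ matrix of independent standard
complex Gaussian variables, with columns $\gamma_1,\dots,\gamma_N$. The domain
in Theorem \ref{sharp} will be
\begin{equation}\label{random}
\Omega=\{z\in\CC^n\colon|\gamma_l\cdot z|<1\text{ for }l=1,\dots,N\}.
\end{equation}
We may assume that $n$ is large. What has to be shown is the following
statement, in which $\|\cdot\|_{HS}$ is the Hilbert--Schmidt norm.

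\begin{theorem}\label{matrix}
Let $S=c\,n^{7/6}(\log n)^{-1/3}$, where $c>0$ is a sufficiently small
absolute constant. With probability tending to one, there is no $N\times n$
matrix $A$, with columns $a_1,\dots,a_n$, such that $\Gamma A$ is invertible
and
\begin{equation}\label{bad}
\sum_i\|a_i\|_1^2\le S,\qquad\|(\Gamma A)^{-1}\Gamma\|_{HS}^2\le S .
\end{equation}
\end{theorem}

For an $N\times N$ matrix $\Sigma\ge0$ write
$$
\cD(\Sigma)=\det(\Gamma\Sigma\Gamma^*).
$$
This is a nondecreasing function of $\Sigma$. The second inequality in
\eqref{bad} makes $\cD(AA^*+\delta I)$ grow slowly with $\delta$. For a fixed
$A$ such slow growth is very unlikely, and random rounding will reduce the
problem to finitely many matrices.
\medskip

\noindent{\bf Proof of Theorems \ref{matrix} and \ref{sharp}.}
There are five steps.
\medskip

{\bf Step 1. \it Theorem \ref{matrix} implies Theorem \ref{sharp}}. As in the
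real case \cite{F1,F2}, we pass to the Euclidean lengths of the dual basis
vectors. We need Kashin's inequality: for an absolute constant $c_0>0$, with
probability tending to one, $\Gamma$ has rank $n$ and
\begin{equation}\label{kashin}
\|\Gamma^Tx\|_1\ge c_0\sqrt n\,\|\Gamma^Tx\|\qquad(x\in\CC^n).
\end{equation}
We recall the proof. With probability tending to one, the operator norm of
$\Gamma$ is at most $4\sqrt n$. For a fixed unit vector $x$, the exponential
Markov inequality shows that $\|\Gamma^Tx\|_1\le\epsilon N$ has probability at
most $(2e\epsilon^2)^N$. The unit sphere has an $\epsilon/8$-net with at most
$(24/\epsilon)^{2n}$ points. For a small fixed $\epsilon$, a union bound gives
$\|\Gamma^Tx\|_1\ge\epsilon N/2$ on the whole sphere, and \eqref{kashin}
follows.

Fix $\Gamma$ with these properties for which the conclusion of Theorem
\ref{matrix} holds. The domain \eqref{random} is bounded, balanced and convex.
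Suppose that $f$ is injective and holomorphic, $f(0)=0$, and
$r\DD^n\subset f(\Omega)\subset\DD^n$. The Schwarz lemma for $f$ and $f^{-1}$
gives $r\DD^n\subset f'(0)\Omega\subset\DD^n$. By the second inclusion and the
Hahn--Banach theorem, $f'(0)^T=\Gamma A$ with $\|a_i\|_1\le1$ for all $i$. By
the first, $\|(\Gamma A)^{-1}\gamma_l\|_1\le1/r$ for all $l$.

The rows $b_i$ of $(\Gamma A)^{-1}\Gamma$ thus satisfy
$\sum\|b_i\|_1\le N/r$, and \eqref{kashin} gives
$\sum\|b_i\|\le3\sqrt n/(c_0r)$. Multiply $a_i$ by $\|b_i\|^{1/2}$. This
divides $b_i$ by the same number, after which both left sides in \eqref{bad}
are at most $3\sqrt n/(c_0r)$. Hence $r<3\sqrt n/(c_0S)$, which is Theorem
\ref{sharp}.
\medskip

{\bf Step 2. \it Growth for a fixed matrix}. Put $H_n=\sum_{j=1}^{2n}1/j$.

\begin{lemma}\label{growth}
Let $\Sigma,\Lambda\ge0$ be fixed $N\times N$ matrices, with $\Sigma$ of rank
at most $n$. Let $k$ be an integer with $4H_n\le k\le n/4$, and let
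$\delta>0$ satisfy
$$
\delta\ge110\Big(\frac{\tr\Lambda}{n}+\frac{k^2\tr\Sigma}{n^3}\Big).
$$
Then $\cD(\Sigma+\delta I)\ge e^k\,\cD(\Sigma+\Lambda)$ outside an event of
probability at most $2\exp(-k^2/(16H_n))$.
\end{lemma}

\begin{proof}
By unitary invariance assume that $\Sigma$ is diagonal, with entries
$\mu_1\ge\dots\ge\mu_N$, so that $\mu_j=0$ for $j>n$. Put
$\delta'=e^{-4}\delta$ and $X=\cD(\Sigma+\Lambda)$; note that $e^4<55$. Let
$e_j$ denote the elementary symmetric polynomials. By Cauchy--Binet in an
eigenbasis, $X$ is a nonnegative combination of squared moduli of $n\times n$
Gaussian determinants, and $\EE X=n!\,e_n(\nu)$, where
$\nu_1\ge\dots\ge\nu_N$ are the eigenvalues of $\Sigma+\Lambda$. We may assume
$\EE X>0$.

The vector $\nu$ lies in the simplex given by $x_j\ge\mu_j$ and
$\sum(x_j-\mu_j)=\tr\Lambda$. Among the maximizers of $e_n$ on this simplex
choose $x$ with $\sum x_j^2$ minimal. Moving two coordinates towards each
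other, with their sum fixed, does not decrease $e_n$. So $x_i>\mu_i$ forces
$x_i=\min_jx_j\le\tr\Lambda/(2n)\le\delta'$. Thus $x_i\le\mu_i+\delta'$ for
all $i$. With $\lambda=(\mu_1+\delta',\dots,\mu_n+\delta')$ we obtain
$$
\EE X\le n!\sum_{r=0}^nt_r,\qquad
t_r=e_{n-r}(\lambda)\binom{2n}r(\delta')^r .
$$
For $r<k$, Newton's inequalities give
$$
\frac{t_{r+1}}{t_r}\ge
\frac{\delta'(n-r)(2n-r)}{(\tr\Sigma/n+\delta')(r+1)^2}
\ge\frac{\delta'n^2}{(\tr\Sigma/n+\delta')k^2}\ge1 .
$$
Therefore $\EE X\le e^k\,n!\sum_{r\ge k}t_r$.

For $J\subset\{1,\dots,n\}$ with $|J|=n-r$, let $Y_J$ be the sum of
$|\det\Gamma_{J\cup J'}|^2$ over all $J'\subset\{n+1,\dots,N\}$ with $|J'|=r$.
Here subscripts select columns. By Cauchy--Binet,
$$
\cD(\Sigma+\delta I)\ge Y:=\sum_{r=k}^n\delta^r\sum_{|J|=n-r}
Y_J\prod_{j\in J}\lambda_j ,
$$
and $\EE Y=n!\sum_{r\ge k}e^{4r}t_r\ge e^{3k}\,\EE X$.

By Gram--Schmidt, the squared modulus of an $n\times n$ Gaussian determinant
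is a product of independent Gamma variables of shapes $1,\dots,n$. Also
$Y_J=\det(\Gamma_J^*\Gamma_J)\det(WW^*)$, where the $r\times2n$ Gaussian
matrix $W$ is the projection of the last $2n$ columns of $\Gamma$ onto the
orthogonal complement of the columns of $\Gamma_J$. So $Y_J$ is a product of
independent Gamma variables of shapes $r+1,\dots,n$ and $2n-r+1,\dots,2n$. For
a Gamma variable $\xi$ of shape $j$ and an integer $q\ge1$, both
$$
\EE(\xi/j)^q=\prod_{i=0}^{q-1}\Big(1+\frac ij\Big)
\qquad\text{and}\qquad
\EE(\xi/j)^{-q}=\prod_{i=1}^{q}\Big(1-\frac ij\Big)^{-1}
$$
are at most $e^{2q^2/j}$, the latter provided that $j\ge2q$. Take
$q=\lfloor k/(4H_n)\rfloor$. By convexity of $x\mapsto x^{\pm q}$, both
$\EE(X/\EE X)^q$ and $\EE(Y/\EE Y)^{-q}$ are at most $e^{2q^2H_n}$. Hence each
of the events $X>e^k\EE X$ and $Y<e^{-k}\EE Y$ has probability at most
$e^{2q^2H_n-qk}\le e^{-k^2/(16H_n)}$. Outside them, $Y\ge e^kX$.
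\end{proof}

{\bf Step 3. \it Determinants under independent noise}. The next proof starts
from the expansion that underlies the mixed characteristic polynomials of
\cite{MSS}.

\begin{lemma}\label{noise}
Let $g_1,\dots,g_n\in\CC^n$ and $R\ge0$ satisfy $R+\sum g_ig_i^*=I$. Let
$\xi_1,\dots,\xi_n$ be independent, bounded, centered random vectors whose
covariances $C_i=\EE\,\xi_i\xi_i^*$ satisfy $\tr C_i\le1/16$ and
$C_i\le\Theta$ for a common matrix $\Theta$. Then
$$
\EE\det\Big(R+\sum_i(g_i+\xi_i)(g_i+\xi_i)^*\Big)\le
\exp\Big(\frac12\tr R+6\tr\Theta\Big).
$$
\end{lemma}

\begin{proof}
The function $\det(R+\sum x_ix_i^*)$ is affine in each $x_ix_i^*$. So the
expectation equals $\sum_Jc_J$, over all $J\subset\{1,\dots,n\}$, where $c_J$
is the coefficient of $\prod_{i\in J}z_i$ in
$$
\det\Big(I-G_JG_J^*+\sum_{i\in J}z_iC_i\Big)
$$
and $G_J$ has columns $g_j$, $j\in J$. This polynomial has nonnegative
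coefficients, by Cauchy--Binet. Setting all $z_i=16$ and
$E=16\sum_{i\in J}C_i$, we get
$$
c_J\le16^{-|J|}\det(I+E)\,\det\big(I-G_J^*(I+E)^{-1}G_J\big).
$$
Now $\det(I+E)\le e^{|J|}$, $(I+E)^{-1}\ge I-E$, and the last matrix in the
display is positive semidefinite. Hadamard's inequality yields
\begin{equation}\label{cJ}
c_J\le\prod_{j\in J}\Big(p_j+\sum_{i\in J}V_{ji}\Big),
\end{equation}
where $p_j=\frac e{16}(1-\|g_j\|^2)$ and $V_{ji}=e\,g_j^*C_ig_j$. With
$\theta_j=e\,g_j^*\Theta g_j$ we have
$$
\sum_jp_j=\frac e{16}\tr R,\qquad\sum_jV_{ji}\le\frac e{16},\qquad
V_{ji}\le\theta_j,\qquad\sum_j\theta_j\le e\tr\Theta .
$$

Expand the product in \eqref{cJ}. A term is a directed graph on $J$ in which
each vertex $j$ either has no outgoing edge, with weight $p_j$, or has one
edge $j\to i$, with weight $V_{ji}$. In each cycle, loops included, delete the
edge leaving its least vertex. What remains is a rooted forest. For a tree
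with root $j$ and $m$ vertices, the possible original choices at the root have
total weight at most $p_j+m\theta_j\le2^{m-1}(p_j+\theta_j)$. It follows that
$$
\sum_Jc_J\le\prod_{j=1}^n\big(1+(p_j+\theta_j)T_j\big),
$$
where $T_j$ is the sum of $\prod_{a\to b}2V_{ab}$ over all trees with root $j$
and vertices in $\{1,\dots,n\}$.

We have $T_j\le2$, by induction on a bound for the height of the trees. Height
zero gives $1$. Splitting a tree at its root $i$ gives the inductive bound
$\prod_j(1+4V_{ji})\le e^{e/4}<2$. Thus
$\sum_Jc_J\le\exp(\frac e8\tr R+2e\tr\Theta)$.
\end{proof}

{\bf Step 4. \it A finite family}. Put
$$
M=10^5,\qquad\beta=\frac{MS}n,\qquad
k=\Big\lceil\frac{n^3}{MS^2}\Big\rceil,\qquad\delta_0=\frac{k^2S}{n^3}.
$$
For large $n$ we have $S\ge n$, $4H_n\le k\le n/4$ and $\delta_0S\le2k/M$.
Identify $\CC^N$ with $\RR^{2N}$, and let $|a|_1\le\sqrt2\|a\|_1$ be the real
$\ell_1$ norm. Let $\cN$ be the set of pairs $(A',\Lambda')$ of the following
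kind.
\begin{itemize}
\item There are positive integers $\alpha_1,\dots,\alpha_n$ with
$\sum\alpha_i^2\le12S$ such that the $i$-th column $a_i'$ of $A'$ lies in
$(16\beta\alpha_i)^{-1}\ZZ^{2N}$ and has $|a_i'|_1\le2\alpha_i$.
\item $\Lambda'$ is an $N\times N$ diagonal matrix with entries in
$\delta_0\ZZ\cap[0,2n+\delta_0]$.
\end{itemize}
Given $\alpha_i$, there are at most $(4N+1)^{32\beta\alpha_i^2}$ choices of
$a_i'$. The $\alpha_i$ and $\Lambda'$ can be chosen in $e^{O(n\log n)}$ ways.
So, with absolute constants $C_1,c_1>0$,
$$
\log|\cN|\le C_1c^2n^{4/3}(\log n)^{1/3},\qquad
\frac{k^2}{16H_n}\ge c_1c^{-4}n^{4/3}(\log n)^{1/3}.
$$
Fix $c$ with $C_1c^2<c_1c^{-4}$. Note that $\tr A'A'^*\le48S$ on $\cN$. By
Lemma \ref{growth}, with probability tending to one, all pairs in $\cN$
satisfy
\begin{equation}\label{net}
\cD(A'A'^*+\delta I)\ge e^k\,\cD(A'A'^*+\Lambda'),\qquad
\delta=110\Big(\frac{\tr\Lambda'}n+48\delta_0\Big).
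\end{equation}
\medskip

{\bf Step 5. \it Proof of Theorem \ref{matrix}}. Fix $\Gamma$ satisfying
\eqref{net}, and suppose that $A$ satisfies \eqref{bad}. We derive a
contradiction.
\medskip

{\it Substep 5.1. Regularizing}: Let $\Lambda$ maximize
$\log\cD(AA^*+\Lambda)-\beta\tr\Lambda$ among nonnegative diagonal matrices.
The maximum exists because the first term grows logarithmically. Put
$B=\Gamma(AA^*+\Lambda)\Gamma^*$ and $\rho=\beta\tr\Lambda$. Differentiation
gives
\begin{equation}\label{lev}
\gamma_l^*B^{-1}\gamma_l\le\beta\qquad(1\le l\le N),
\end{equation}
with equality when $\Lambda_{ll}>0$. So the matrix
$B^{-1/2}\Gamma\Lambda\Gamma^*B^{-1/2}$, whose eigenvalues lie in $[0,1]$, has
trace $\rho$. Hence $\rho\le n$ and, since $1+x\ge2^x$ on $[0,1]$,
\begin{equation}\label{double}
\cD(AA^*+2\Lambda)\ge2^\rho\det B .
\end{equation}
Round the diagonal entries of $2\Lambda$ up to multiples of $\delta_0$. This
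gives a matrix $\Lambda'$ as in Step 4, with
$\tr\Lambda'\le2\rho/\beta+3n\delta_0$. The corresponding $\delta$ in
\eqref{net} satisfies
\begin{equation}\label{deltaS}
\delta S\le110\Big(\frac{2\rho}M+51\delta_0S\Big)\le\frac\rho{100}+\frac k8 .
\end{equation}
Put $B_1=B+\delta\Gamma\Gamma^*$. Since $B\ge\Gamma AA^*\Gamma^*$, \eqref{bad}
implies
\begin{equation}\label{trace}
\tr(B^{-1}\Gamma\Gamma^*)\le S,\qquad\text{and so}\qquad
\det B_1\le e^{\delta S}\det B .
\end{equation}
\medskip

{\it Substep 5.2. Rounding}: We use Maurey's empirical method. Let
$$
\alpha_i=\Big\lceil\max\big(|a_i|_1,\sqrt{S/n}\big)\Big\rceil,\qquad
\epsilon_i=\frac1{16\beta\alpha_i}.
$$
Then $\sum\alpha_i^2\le12S$. Round the real coordinates of $a_i$ towards zero
to multiples of $\epsilon_i$, and let $w\in\RR^{2N}$ be the remainder. Add to
the rounded vector $m=\lceil|w|_1/\epsilon_i\rceil$ independent random
vectors. Each of them equals $\epsilon_i\operatorname{sgn}(w_\nu)$ times the
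$\nu$-th real coordinate vector with probability $|w_\nu|/(m\epsilon_i)$, for
$1\le\nu\le2N$, and is zero with the remaining probability. Call the result
$a_i'$, and do this independently for each $i$. From now on $\EE$ refers to
this randomness only.

We have $\EE a_i'=a_i$ and $|a_i'|_1\le|a_i|_1+\epsilon_i\le2\alpha_i$, so
$(A',\Lambda')$ always belongs to $\cN$. The Hermitian covariance of $a_i'$ is
at most the sum of the second moment matrices of the added vectors. That sum
is diagonal, with entries at most $2\epsilon_i^2\le n/(128\beta^2S)$ and trace
at most $\epsilon_i\alpha_i=1/(16\beta)$.
\medskip

{\it Substep 5.3. Comparing expectations}: By \eqref{lev} and $B_1\ge B$,
Lemma \ref{noise} applies to
$$
g_i=B_1^{-1/2}\Gamma a_i,\qquad\xi_i=B_1^{-1/2}\Gamma(a_i'-a_i),
$$
with
$$
R=B_1^{-1/2}\Gamma(\Lambda+\delta I)\Gamma^*B_1^{-1/2},\qquad
\Theta=\frac n{128\beta^2S}\,B_1^{-1/2}\Gamma\Gamma^*B_1^{-1/2}.
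$$
By \eqref{trace}, $\tr R\le\rho+\delta S$ and
$6\tr\Theta\le n/\beta^2\le k/M$. Using also \eqref{deltaS}, we find
\begin{align*}
\EE\,\cD(A'A'^*+\delta I)&\le\EE\,\cD(A'A'^*+\Lambda+\delta I)\\
&\le\exp\Big(\frac\rho2+\frac32\delta S+\frac kM\Big)\det B
\le2^\rho e^{k/2}\det B .
\end{align*}
On the other hand, $\cD(A'A'^*+\Lambda')$ is the sum of the squared moduli of
the maximal minors of $(\Gamma A'\ \ \Gamma\Lambda'^{1/2})$. Each minor is
affine in each of the independent columns $a_i'$. Jensen's inequality and
\eqref{double} therefore give
$$
\EE\,\cD(A'A'^*+\Lambda')\ge\cD(AA^*+\Lambda')\ge2^\rho\det B .
$$
Taking expectations in \eqref{net}, we obtain $e^{k/2}\ge e^k$, which is
false. This proves Theorem \ref{matrix}, and with it Theorem \ref{sharp}.
\hfill$\Box$

\section{Remarks}

\subsection{On convex domains}
When $\Omega$ is convex, Section 2 can be carried out with the convex set
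$\{u\colon\re(u\cdot z)<1\text{ on }\Omega\}$ in place of $K$, and with
$\psi_i(\zeta)=2\zeta/(1+\zeta)$. The bounds \eqref{both} are then obtained
with an affine map followed by Cayley transforms in the coordinates and, for
the ball, a diagonal linear map. So the type of embedding used in \cite{KZ}
already reaches the optimal polydisc exponent, once the supporting hyperplanes
are chosen as in Steps 3 and 4 of Section 2.

\subsection{On the Banach--Mazur distance}
If $\Omega$ is the unit ball of a complex normed space, the Schwarz lemma
shows that $1/\tau_\Omega(0)$ is the Banach--Mazur distance from that space to
complex $\ell_\infty^n$. This special case of Theorem \ref{main} is the
complex form of the theorem of \cite{FNY}.

\subsection{On what remains of Question \ref{q}}
For $\tau_\Omega$, our upper and lower bounds differ by a factor of order
$(\log n)^{1/3}$. For $\sigma_\Omega$, Theorem \ref{main} and the example of
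the polydisc place the infimum over nondegenerate $\CC$-convex domains between
$n^{-2/3}/288$ and $n^{-1/2}$. We have not been able to decide whether it is
of order $n^{-1/2}$.

\end{document}
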